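\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

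\title[Natural boundaries and log-periodic oscillation]{Natural boundaries and genuine
log-periodic oscillation for functional equations arising in evolving networks and hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational map of degree at least $2$ with an attracting fixed point. We study
meromorphic solutions, in the immediate basin of that point, of linear equations
\[
  b_0F+b_1\,F\circ f+\dots+b_r\,F\circ f^{(r)}=h
\]
with rational coefficients. We prove that a solution is either algebraic or has the boundary of the
basin as a natural boundary. This extends Rand\'e's theorem on Mahler functions from $f(x)=x^d$ to
all such maps. For first-order equations we deduce that the log-periodic amplitude at a repelling
fixed point is constant only when the solution is algebraic. Otherwise we determine the exact
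exponential decay rate of its Fourier coefficients from the geometry of the Julia set and the poles.
We give two applications. (1) A supercritical Galton-Watson process with rational generating
functions, stopped at a geometric time, never has a regularly varying tail. A second argument covers
Poisson offspring and most other entire generating functions, while algebraic generating functions
give counterexamples. (2) For the Potts model with any $Q>1$, on any hierarchical lattice generated by
a graph whose terminals are neither adjacent nor separated by one edge, the critical amplitudes of
the free energy oscillate on both sides of the transition.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a system with a preferred scaling ratio $\lambda$, a power law $t^{\rho}$ usually comes with a
factor $A(\log_\lambda t)$ of period $1$. Such factors appear in the degree distributions of
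recursively grown networks, in critical phenomena on hierarchical lattices, in branching processes,
in the enumeration of trees and in random walks on fractals \cite{FFS,DIL,Harris,Odlyzko,GW}. In the
exactly solvable cases they have a common origin, an equation
\begin{equation}\label{eq:first}
  F(x)=h(x)+w(x)\,F\bigl(f(x)\bigr)
\end{equation}
in which $f$ has a repelling fixed point of multiplier $\lambda$. The periodicity of $A$ is a local
consequence of \eqref{eq:first}. Whether $A$ is \emph{non-constant} is a global question. The
oscillation is often of relative size $10^{-5}$ or less \cite{CG,Luck}, and its presence has been
established only for special families.

For the network models of Feng and Hu \cite{FH17} and of Feng, Li and Hu \cite{FLH23}, where
$f(x)=px^2+(1-p)x$, Feng, Fu and Sun \cite{FFS} proved that the degree probabilities are asymptotic to
$k^{-1-\rho}\Psi_j(\log_\lambda k)$. Here $j$ is the initial degree. They showed that $\Psi_j$ is
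non-constant for $p$ near $1$ and, if $j\le2$, for $p$ outside a discrete set. Their proof perturbs
from $p=1$. Our starting point is the question behind their result: which equations of this type can
produce a pure power law?

The same question has a longer history elsewhere. Harris \cite{Harris} raised it for the limit law of
a branching process with bounded offspring. For that amplitude, which is attached to the B\"ottcher
function of a polynomial, Derfel, Grabner and Vogl \cite{DGV} showed that constancy forces $f$ to be
conjugate to a monomial or a Chebyshev polynomial. Their proof uses the fact that the Julia set is a level set
of the Green function, which has no analogue for \eqref{eq:first}. For random walks on self-similar
graphs see Grabner and Woess \cite{GW} and Kr\"on and Teufl \cite{KT}. Derrida, Itzykson and Luck
\cite{DIL} studied the Potts model on the diamond lattice and related the size of the oscillation,
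heuristically and numerically, to the shape of the Julia set. Costin and Giacomin \cite{CG} proved
non-constancy and upper bounds on the Fourier coefficients for the quadratic pinning model, and
Derrida and Giacomin \cite{DG} computed amplitudes perturbatively. Bleher and Lyubich \cite{BL} proved
that the Ising free energy on diamond lattices cannot be continued beyond the low-temperature basin;
see Qiao \cite{Qiao} for the complex singularities of diamond Potts models.

We answer the question for all rational $f$, $h$ and $w$. The main result
(Theorem~\ref{thm:boundary}) states that a solution of a linear equation of any order over a rational
map is algebraic or has a natural boundary. For $f(x)=x^d$ this is due to Rand\'e
\cite{Rande,BCR}, and the algebraic solutions are then rational. It follows (Theorem~\ref{thm:amp})
that $A$ is constant if and only if $F$ is algebraic, and that otherwise the Fourier coefficients of
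$A$ decay at an exponential rate given exactly by an angle. This is a precise form of the relation
studied in \cite{DIL,CG}. We then exclude algebraic solutions for stopped branching processes
(Theorem~\ref{thm:tail}) and for hierarchical Potts models (Theorem~\ref{thm:potts}). A different
dichotomy for \eqref{eq:first}, concerning differential transcendence, is due to Di Vizio, Fernandes
and Mishna \cite{DFM}.

Our approach is to lift $f$ to the Riemann surface of the solution. If the solution continues beyond
the basin, the Schwarz lemma shows that this surface is not hyperbolic, and the few remaining
surfaces can be treated directly. Related local-to-global arguments for conjugacies between rational
maps are due to Buff and Epstein \cite{BE} and Inou \cite{Inou}.

Section~\ref{sec:results} contains the statements. Sections~\ref{sec:surface}
and~\ref{sec:boundary} prove the natural boundary theorem, and Section~\ref{sec:amp} derives the
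theorem on amplitudes. Sections~\ref{sec:tail} and~\ref{sec:potts} treat the two applications.

\section{Main results}
\label{sec:results}

We write $f^{(n)}$ for the $n$-th iterate of $f$, $\Ch$ for the Riemann sphere and $\DD$ for the unit
disc. Except in the results on branching processes, $f$ is a rational map of degree $d\ge2$ with Julia
set $J$, and $x_0$ is an attracting (possibly superattracting) fixed point. Its \emph{immediate basin}
$B$ is the component of $\Ch\setminus J$ that contains $x_0$. Standard facts of complex dynamics can
be found in \cite{Milnor}.

A meromorphic function on a domain $B$ \emph{continues across $\partial B$} if there are an open disc
$U\not\subset B$ and a meromorphic function on $U$ that agrees with it on some component of $U\cap B$.
Otherwise $\partial B$ is a \emph{natural boundary}. For a vector of functions we require the same
disc and component for all entries. \emph{Algebraic} means algebraic over $\CC(x)$.

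\begin{theorem}[Natural boundary]\label{thm:boundary}
Let $F$ be meromorphic in $B$ and satisfy
\begin{equation}\label{eq:linear}
  \sum_{i=0}^{r}b_i(x)\,F\bigl(f^{(i)}(x)\bigr)=h(x),
\end{equation}
where $r\ge1$, $h,b_0,\dots,b_r\in\CC(x)$ and $b_0b_r\ne0$. Then either $F$ is algebraic or
$\partial B$ is a natural boundary for $F$.
\end{theorem}

Now let $F$ be a meromorphic solution of \eqref{eq:first} in $B$, with $h,w\in\CC(x)$. Let
$x_c\in\CC$ be a fixed point of $f$ with real multiplier $\lambda>1$. Let $\varphi$ be a Poincar\'e
function at $x_c$, that is, a meromorphic function on $\CC$ with
\begin{equation}\label{eq:poinc}
  \varphi(\lambda t)=f(\varphi(t)),\qquad \varphi(0)=x_c,\qquad \varphi'(0)\ne0 .
\end{equation}
We assume that $\varphi((0,\infty))$ lies in $B$ and contains no pole of $F$, that $h(x_c)$ is finite,
and that $w(x_c)=\lambda^{-\rho}$ with $\rho\in\R$. Then, for small $t>0$,
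\begin{equation}\label{eq:expansion}
  F(\varphi(t))=E(t)\Bigl[R(t)+t^{\rho}\bigl(c\log_\lambda t+A(\log_\lambda t)\bigr)\Bigr],
\end{equation}
where $E$ and $R$ are holomorphic at $0$, $E(0)=1$, $c=0$ unless $\rho$ is an integer, and the
\emph{amplitude} $A$ has period $1$ (Lemma~\ref{lem:exp}). Put
\[
  \chi:=\frac{2\pi}{\log\lambda},\qquad \widehat A(m):=\int_0^1A(v)e^{2\pi imv}\,dv ,
\]
and let $\Omega$ be the component of $\{v\in\CC:\varphi(\lambda^{v})\notin J\}$ that contains $\R$.
The angle between a direction $e\ne0$ and a set $\Sigma$ accumulating at $x_c$ is
\[
  \angle(\Sigma;x_c,e):=\liminf_{x\to x_c,\ x\in\Sigma\setminus\{x_c\}}
  \Bigl|\arg\frac{x-x_c}{e}\Bigr|\in[0,\pi].
\]

\begin{theorem}[Genuine oscillation]\label{thm:amp}
The amplitude $A$ is constant if and only if $F$ is algebraic. If $F$ is not algebraic, then $A$
extends meromorphically to $\Omega$ and has $\partial\Omega$ as a natural boundary, and
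\begin{equation}\label{eq:rate}
  \limsup_{\abs m\to\infty}|\widehat A(m)|^{1/\abs m}=e^{-\chi\theta},\qquad
  \theta:=\angle\bigl(J\cup\{\text{poles of }F\};x_c,\varphi'(0)\bigr)\in(0,\pi].
\end{equation}
In particular, infinitely many Fourier coefficients of $A$ are then nonzero.
\end{theorem}

For the first application, let $(Z_n)$ be a Galton-Watson process whose offspring law is not a point
mass and has probability generating function (pgf) $f$ and mean $\lambda>1$. Let $f_0\not\equiv1$ be
the pgf of $Z_0$. Fix $a>1$, let $Y$ be independent of the process with $\PP(Y=n)=(1-a^{-1})a^{-n}$
for $n\ge0$, and put
\[
  X:=Z_Y,\qquad \rho:=\frac{\log a}{\log\lambda}.
\]
In the network interpretation, $Z_n$ is the degree of a vertex of age $n$, $a$ is the growth rate of
the graph, and $X$ is the degree of a typical vertex. The pgf $g$ of $X$ satisfies
\begin{equation}\label{eq:g}
  g=(1-a^{-1})f_0+a^{-1}\,g\circ f .
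\end{equation}

\begin{theorem}[No pure power law]\label{thm:tail}
Assume one of the following.
\begin{enumerate}
\item[(i)] $f$ and $f_0$ are rational.
\item[(ii)] $f$ and $f_0$ are entire, and $\rho$ is irrational or an integer.
\item[(iii)] $f$ and $f_0$ are entire, and $1$ is not a critical value of any iterate of $f$.
\end{enumerate}
Then there is a continuous, strictly positive, non-constant function $\Phi$ of period $1$ with
\begin{equation}\label{eq:tail}
  \PP(X>y)=y^{-\rho}\bigl(\Phi(\log_\lambda y)+o(1)\bigr),\qquad y\to\infty .
\end{equation}
Hence the tail of $X$ is not regularly varying. In case \textup{(i)} with $\deg f\ge2$, $g$ extends
meromorphically to the immediate basin of the extinction probability, and
\begin{equation}\label{eq:tailrate}
  \limsup_{\abs m\to\infty}|\widehat\Phi(m)|^{1/\abs m}=e^{-\chi(\theta-\pi/2)},\qquad
  \theta=\angle\bigl(J\cup\{\text{poles of }g\};1,-1\bigr).
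\end{equation}
\end{theorem}

Case (i) includes all bounded, geometric and integer-shape negative binomial offspring laws. Case
(iii) includes the Poisson laws, whose pgfs have no critical points. The theorem is false for
algebraic $f$ and $f_0$, even under an exponential moment condition (Proposition~\ref{prop:counter}).

\begin{corollary}\label{cor:FFS}
For all $0<p<1$ and $j\ge1$, the function $\Psi_j$ of \cite{FFS} satisfies \eqref{eq:tailrate}, with
$\theta=\angle(J;1,-1)$ and $J$ the Julia set of $px^2+(1-p)x$. In particular it is non-constant.
\end{corollary}

\begin{proof}
Take $f(x)=px^2+(1-p)x$, $f_0(x)=x^j$ and $a=1+2p$. The basin is bounded, so $g$ has no poles.
Comparing the Fourier formula in \cite[Section~2]{FFS} with \eqref{eq:Phihat} below gives
$\widehat\Psi_j(m)=(\rho+i\chi m)\widehat\Phi(m)$.
\end{proof}

For the second application, let $\Gamma$ be a finite connected loopless multigraph with $a$ edges and
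two terminals. Assume that the distance $\ell$ between the terminals, and the least number $\kappa$
of edges whose removal separates them, are both at least $2$. Let $\Gamma_0$ be a single edge, and
obtain $\Gamma_{n+1}$ by replacing each edge of $\Gamma_n$ with a copy of $\Gamma$. For real $Q>1$,
the partition function and free energy of the ferromagnetic $Q$-state Potts model at inverse
temperature $\log(1+x)$ are
\[
  \mathcal Z_n(x)=\sum_{I\subset E(\Gamma_n)}Q^{k(I)}x^{\abs I},\qquad
  \cF(x)=\lim_{n\to\infty}a^{-n}\log\mathcal Z_n(x),\qquad x>0,
\]
where $k(I)$ counts the components of the spanning subgraph with edge set $I$. Let $\mathcal A$ be
the family of edge sets of $\Gamma$ that connect the terminals. The renormalization map is $f=N/D$,
where
\[
  N(x)=\sum_{I\in\mathcal A}Q^{k(I)-1}x^{\abs I},\qquad
  D(x)=\sum_{I\subset E(\Gamma),\ I\notin\mathcal A}Q^{k(I)-2}x^{\abs I}.
\]
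Let $\Sigma_\Gamma$ consist of the Julia set of $f$, the common zeros of $N$ and $D$, and all iterated
preimages of these zeros.

\begin{theorem}[Hierarchical Potts models]\label{thm:potts}
The map $f$ has a unique fixed point $x_c\in(0,\infty)$, and $\lambda=f'(x_c)>1$. Let
$\rho=\log a/\log\lambda$ and normalize the Poincar\'e function by $\varphi'(0)=1$. For small $t>0$,
\begin{equation}\label{eq:potts}
  \cF(\varphi(\pm t))=R_\pm(t)+t^{\rho}\bigl(c_\pm\log_\lambda t+A_\pm(\log_\lambda t)\bigr),
\end{equation}
with $R_\pm$ holomorphic at $0$ and $c_\pm=0$ unless $\rho$ is an integer. Both $1$-periodic
amplitudes $A_\pm$ are non-constant, and
\[
  \limsup_{\abs m\to\infty}|\widehat A_\pm(m)|^{1/\abs m}=e^{-\chi\theta_\pm},\qquad
  \theta_\pm=\angle(\Sigma_\Gamma;x_c,\pm1).
\]
Moreover $\cF'$ extends meromorphically from $(0,x_c)$ and from $(x_c,\infty)$ to the immediate
basins of $0$ and of $\infty$, and each extension has the boundary of its basin as a natural boundary.
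\end{theorem}

\paragraph{Strategy of proof.} If $A$ were constant, the right side of \eqref{eq:expansion} would
continue $F$ all the way around $x_c$, hence across the Julia set. So the essential statement is
Theorem~\ref{thm:boundary}. We first prove it for systems, where the equation lifts $f$ to a self-map
of the Riemann surface of the solution. This lift has finite degree and an attracting fixed point. A
continuation across $\partial B$ then forces the surface to be compact or a sphere with at most two
punctures, and we show that the solution is meromorphic at the punctures. To pass to one equation of
higher order we need several of the functions $F\circ f^{(n)}$ to continue at the same place. We find
such a place by running a Brownian motion to $\partial B$. For entire $f$ the lift need not have
finite degree, and we use Picard's theorem instead.

\paragraph{Correspondence with the notation of \cite{FFS}.} The symbols $f$, $f_0$, $g$, $a$,
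$\lambda$, $\rho$, $\chi$, $X$, $Y$, $W$ and the sign in the Fourier coefficients follow \cite{FFS}.
Our $Z_n$ and $V$ are their $D_n^*$ and $V_j$. Their $\Psi_j$ describes the point probabilities,
whereas our $\Phi$ describes the tail.

\section{The Riemann surface of a solution}
\label{sec:surface}

This section proves the version of Theorem~\ref{thm:boundary} for systems. We use the classical
complete analytic continuation, with poles and algebraic branch points included \cite{Weyl}, in the
following form.

\begin{lemma}\label{lem:surface}
Let $\bF$ be a finite vector of meromorphic functions on a domain $B\subset\Ch$. There are a connected
Riemann surface $S$, a meromorphic function $\Pi$ and a meromorphic vector $\widetilde\bF$ on $S$, and
an embedding $\iota:B\to S$ with $\Pi\circ\iota=\mathrm{id}$ and $\widetilde\bF\circ\iota=\bF$, such
that the following hold.
\begin{enumerate}
\item[(a)] A point $\xi$ at which $\Pi$ is unramified is determined by $\Pi(\xi)$ and the germ
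$\bF_\xi:=\widetilde\bF\circ\Pi^{-1}$ at $\Pi(\xi)$.
\item[(b)] Let $\alpha$ be a non-constant meromorphic function and $\beta$ a meromorphic vector on a
connected Riemann surface $T$. If $\beta=\bF\circ\alpha$ on a nonempty open set
$T_0\subset\alpha^{-1}(B)$, then there is a holomorphic map $\psi:T\to S$ with $\Pi\circ\psi=\alpha$,
$\widetilde\bF\circ\psi=\beta$, and $\psi=\iota\circ\alpha$ on $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the construction. By Puiseux's theorem, a germ $(\alpha,\beta)$ with $\alpha$ non-constant
factors holomorphically through an injective germ, which is unique up to a conformal change of
parameter. The classes of injective germs form a Hausdorff one-dimensional complex manifold, with the
representatives as charts. Let $S$ be the component containing the germs of $(\mathrm{id},\bF)$, and
let $\Pi$ and $\widetilde\bF$ be the evaluation maps. Then (a) holds by definition. In (b), send each
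point of $T$ to the class through which the germ of $(\alpha,\beta)$ at that point factors. This map
is holomorphic, and its image lies in $S$ because $T$ is connected.
\end{proof}

\begin{proposition}\label{prop:system}
Let $\bF$ be a meromorphic vector on the immediate basin $B$ with $\bF\circ f=M\bF$, where $M$ is an
invertible matrix over $\CC(x)$. If $\bF$ continues across $\partial B$, then its entries are
algebraic.
\end{proposition}

\begin{proof}
\emph{Lifting the map.} Apply Lemma~\ref{lem:surface}(b) with $T=S$, $T_0=\iota(B)$,
$\alpha=f\circ\Pi$ and $\beta=(M\circ\Pi)\widetilde\bF$. This gives a holomorphic map
$\tilde f:S\to S$ with
\begin{equation}\label{eq:lift}
  \Pi\circ\tilde f=f\circ\Pi,\qquad
  \widetilde\bF\circ\tilde f=(M\circ\Pi)\,\widetilde\bF,\qquad
  \tilde f\circ\iota=\iota\circ f .
\end{equation}
In particular $\iota(x_0)$ is an attracting fixed point of $\tilde f$.

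\emph{The surface is not hyperbolic.} Suppose that $S$ is covered by the disc. Lift $\tilde f$ to a
self-map of the disc fixing a point above $\iota(x_0)$. By the Schwarz lemma, every orbit of
$\tilde f$ converges to $\iota(x_0)$. So $\Pi(S)$ is a connected set that contains $x_0$ and consists
of points attracted to $x_0$. Therefore $\Pi(S)\subset B$. But $\bF$ continues to a disc
$U\not\subset B$, and Lemma~\ref{lem:surface}(b) with $T=U$ gives $U\subset\Pi(S)$. This is a
contradiction.

By uniformization, $S$ is compact, or $S=\Ch\setminus P$ where $P$ has one or two points. Any two
meromorphic functions on a compact Riemann surface are algebraically dependent. It is therefore
enough to show, in the second case, that $\Pi$ and $\widetilde\bF$ are meromorphic at the points of
$P$.

\emph{The lift is rational.} Let $\eta\in S$ be such that $\Pi(\eta)$ is not a critical value of
$\Pi$ or of $f\circ\Pi$. This excludes countably many points. If $\tilde f(\xi)=\eta$, then $\Pi$ is
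unramified at $\xi$ and at $\eta$, and \eqref{eq:lift} gives $f(\Pi(\xi))=\Pi(\eta)$ and
$\bF_\xi=M^{-1}\,(\bF_\eta\circ f)$. By Lemma~\ref{lem:surface}(a) there are at most $d$ such points
$\xi$. Picard's theorem now shows that $\tilde f$ has no essential singularity in $P$, so $\tilde f$
is a rational map. Its degree is at least $2$, because $B$ contains a critical point of $f$.

Since $\tilde f^{-1}(P)\subset P$ and $\tilde f$ is onto, $\tilde f$ permutes $P$, and each point of
$P$ has a single preimage. Replace $f$ and $\tilde f$ by their second iterates and $M$ by
$(M\circ f)M$. Each point of $P$ is then a superattracting fixed point. Fix one of them and use a
B\"ottcher coordinate $z$ there. On a small punctured disc $\Delta=\{0<\abs z<\varepsilon\}$ we have,
for some $k\ge2$,
\begin{equation}\label{eq:bottcher}
  \Pi(z^k)=f(\Pi(z)),\qquad \widetilde\bF(z^k)=M(\Pi(z))\,\widetilde\bF(z).
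\end{equation}
Call $K\subset\Delta$ \emph{saturated} if $z\in K\Leftrightarrow z^k\in K$. A saturated set is
invariant under multiplication by the $k^n$-th roots of unity for all $n$. Hence it has no isolated
points, and if it is closed in $\Delta$ it is a union of circles centred at $0$.

\emph{$\Pi$ is meromorphic at the puncture.} Suppose that the singularity is essential. Let $O$ be
the set of points that some iterate of $f$ maps to $x_0$. A small forward invariant neighbourhood of
$x_0$ contains no other point of $O$. It follows that every point of $O$ is isolated in $O$. So the
saturated set $\Delta\cap\Pi^{-1}(O)$ has only isolated points, and is empty. By Picard's theorem $O$
is finite. As $f^{-1}(O)=O$, the map $f$ permutes $O$, and thus $O=\{x_0\}$.

For the rest of this step choose the coordinate on the target so that $x_0=\infty$. Then $J$ is
bounded and $\Pi$ is holomorphic on $\Delta$. The set $\Delta\cap\Pi^{-1}(J)$ is closed and saturated,
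and it accumulates at $0$ by Picard's theorem. So $\Pi$ is uniformly bounded on a sequence of circles
shrinking to $0$. By the maximum principle it is bounded near $0$, a contradiction.

\emph{$\widetilde\bF$ is meromorphic at the puncture.} The matrix $L=M\circ\Pi$ is now meromorphic at
$0$. Shrink $\varepsilon$ so that $L$ and $L^{-1}$ are holomorphic on $\Delta$ and
$\|L(z)\|\le\abs z^{-C}$ there, with $C>0$. By \eqref{eq:bottcher} the set of poles of
$\widetilde\bF$ in $\Delta$ is saturated, hence empty. Let $m(s)$ be the maximum of
$\|\widetilde\bF\|$ on $\abs z=s$. Then $m(s^k)\le s^{-C}m(s)$. For $s_n=s^{k^n}$ this gives
\[
  m(s_n)\le s^{-C(1+k+\dots+k^{n-1})}m(s)\le s_n^{-C}m(s).
\]
By Cauchy's estimates, the Laurent series of $\widetilde\bF$ has finitely many negative terms.
\end{proof}

\section{The natural boundary}
\label{sec:boundary}

For $r=1$, Theorem~\ref{thm:boundary} is Proposition~\ref{prop:system} applied to $(1,F)$. For larger
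$r$, a continuation of $F$ at one place need not give a continuation of $F\circ f$ at that place. The
next lemma removes this difficulty.

\begin{lemma}\label{lem:simul}
Let $F$ be meromorphic in $B$ and continue across $\partial B$. For every $j\ge0$ and all large $n$,
the vector $\bF_{j,n}:=(F,F\circ f^{(n)},\dots,F\circ f^{(jn)})$ continues across $\partial B$.
\end{lemma}

\begin{proof}
The Julia set is uniformly perfect, so it is non-polar and all its points are regular for the
Dirichlet problem \cite{MR}. Run a spherical Brownian motion from $x\in B$ until it hits $J$. Let
$\omega_{j,n}(x)$ be the probability of the following event: for some disc $U$ containing the exit
point, $\bF_{j,n}$ continues to $U$ from the component of $U\cap B$ that contains a final piece of the
path. Countably many discs suffice, so the event is measurable. It depends only on the end of the
path, so $\omega_{j,n}$ is harmonic in $B$ by the strong Markov property. We prove by induction that
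\[
  \delta_j:=\liminf_{n\to\infty}\omega_{j,n}(x_0)>0 ,
\]
which implies the lemma.

The function $\omega:=\omega_{0,n}$ does not depend on $n$. Let $F$ continue from a component $U_0$ of
$U\cap B$ to $U\not\subset B$, and pick $z\in U\cap\partial U_0$. Then $z\in J$. As $x\to z$ within
$U_0$, the probability of hitting $J$ before leaving $U$ tends to $1$, by regularity. Thus
$\sup_B\omega=1$, and $\delta_0>0$ by the minimum principle.

The map $f^{(n)}$ sends $B$ into $B$ and $J$ into $J$. By conformal invariance it sends the stopped
motion from $x$ to a time change of the stopped motion from $f^{(n)}(x)$. Since
$\bF_{j+1,n}=(F,\bF_{j,n}\circ f^{(n)})$, we get
\[
  \omega_{j+1,n}(x)\ge\omega(x)+\omega_{j,n}\bigl(f^{(n)}(x)\bigr)-1 .
\]
Assume $\delta_j>0$ and fix $x$ with $\omega(x)>1-\delta_j/2$. As $f^{(n)}(x)\to x_0$, Harnack's
inequality gives $\liminf_n\omega_{j,n}(f^{(n)}(x))=\delta_j$. So
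$\liminf_n\omega_{j+1,n}(x)\ge\delta_j/2$. A second use of Harnack's inequality gives
$\delta_{j+1}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Assume that $F\ne0$ continues across $\partial B$. Let $\mathcal E$ be the $\CC(x)$-span of
$1,F,F\circ f,\dots,F\circ f^{(r-1)}$. Since $b_r\ne0$, composition with $f$ maps $\mathcal E$ into
itself. Since $b_0\ne0$, the image spans $\mathcal E$. Composition with $f$ therefore sends spanning
sets to spanning sets. So it sends bases to bases and preserves linear independence in $\mathcal E$.

Choose $n\ge1$ such that $\bF_{r,n}$ continues across $\partial B$. Let $j$ be maximal such that the
entries of $\bF_{j,n}$ are linearly independent. Then $j\le r$, because $\dim\mathcal E\le r+1$. By
maximality, $\bF_{j,n}\circ f^{(n)}=M\bF_{j,n}$ for a matrix $M$ over $\CC(x)$. The entries on the
left are independent, so $M$ is invertible. Proposition~\ref{prop:system}, applied to the map
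$f^{(n)}$, shows that $F$ is algebraic.
\end{proof}

\begin{remark}\label{rem:entire}
The theorem fails for transcendental maps. The entire pgf $f(x)=1+(x-1)e^x$ has a superattracting
fixed point at $0$, and $F(x)=-\log(1-x)$ solves $F(x)=x+F(f(x))$.
\end{remark}

\section{Non-constancy of the amplitude}
\label{sec:amp}

We first derive the expansion \eqref{eq:expansion}. Expansions of this kind are well known
\cite{Odlyzko,DIL,Teufl}. We then prove Theorem~\ref{thm:amp} and give a test for excluding algebraic
solutions.

\begin{lemma}\label{lem:exp}
Let $f$, $h$ and $w$ be holomorphic near $x_c$, with $w(x_c)=\lambda^{-\rho}$, and let $\varphi$
satisfy \eqref{eq:poinc} near $0$. Suppose that \eqref{eq:first} holds at $x=\varphi(t)$ for all small
$t>0$.
\begin{enumerate}
\item[(a)] The expansion \eqref{eq:expansion} holds. If $w$ is constant then $E\equiv1$, and if in
addition $h\circ\varphi$ is entire then $R$ is entire.
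\item[(b)] Let $A_1$ have period $1$ and let $c_1\in\CC$. If
$t^\rho(c_1\log_\lambda t+A_1(\log_\lambda t))$ equals a convergent Puiseux series for small $t>0$,
then $A_1$ is constant. In particular, given $E$, the amplitude in \eqref{eq:expansion} is unique up
to an additive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The product $E(t):=\prod_{n\ge1}w(x_c)/w(\varphi(\lambda^{-n}t))$ converges near $0$ and satisfies
$w(\varphi(t))E(\lambda t)=\lambda^{-\rho}E(t)$. Put $G=(F\circ\varphi)/E$ and
$H=(h\circ\varphi)/E=\sum_{k\ge0}H_kt^k$. Then $G(t)=H(t)+\lambda^{-\rho}G(\lambda t)$. Define
\[
  R(t):=\sum_{k\ge0,\ k\ne\rho}\frac{H_k\,t^k}{1-\lambda^{k-\rho}},
\]
and let $c=-H_\rho$ if $\rho\in\{0,1,\dots\}$ and $c=0$ otherwise. The series $R$ converges wherever
the Taylor series of $H$ does. Substituting into the equation for $G$ shows that
\begin{equation}\label{eq:Adef}
  A(v):=\lambda^{-\rho v}\bigl(G(\lambda^v)-R(\lambda^v)\bigr)-cv
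\end{equation}
satisfies $A(v+1)=A(v)$ for $v$ near $-\infty$. We extend it periodically.

(b) Let the series be $\sum_\sigma\beta_\sigma t^\sigma$. Comparing $t$ with $\lambda t$ gives
$\sum_\sigma\beta_\sigma(\lambda^{\sigma-\rho}-1)t^\sigma=c_1t^\rho$. So $c_1=0$, and
$\beta_\sigma=0$ for $\sigma\ne\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
If $F$ is algebraic, then $F\circ\varphi$ has a Puiseux expansion, and $A$ is constant by
Lemma~\ref{lem:exp}(b). Assume from now on that $F$ is not algebraic, and write
$\sigma(v)=\varphi(\lambda^v)$.

\emph{The domain of $A$.} Complete invariance of $J$ gives $\Omega+1=\Omega$, and connectedness gives
$\sigma(\Omega)\subset B$. Choose $C$ so large that, for $\abs t<\lambda^{-C+1}$, $\varphi$ is
univalent and $E$, $1/E$, $H$ and $R$ are holomorphic. Formula \eqref{eq:Adef} defines a meromorphic
function on $\Omega\cap\{\operatorname{Re}v<-C\}$. It has period $1$, because \eqref{eq:first} holds
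throughout $B$. So $A$ extends meromorphically to $\Omega$. For $v\in\Omega$ with
$\operatorname{Re}v<-C$, the point $v$ is a pole of $A$ exactly when $\sigma(v)$ is a pole of $F$.

Suppose that $A$ continues from a component $U_0$ of $U\cap\Omega$ to a disc $U\not\subset\Omega$.
Pick $v_*\in U\cap\partial U_0$. Then $\sigma(v_*)\in J$. After an integer translation we may assume
that $\operatorname{Re}v_*<-C$. Then $\sigma$ maps a neighbourhood of $v_*$ conformally onto a disc
$U'$ about $\sigma(v_*)$. The right side of \eqref{eq:expansion} defines a meromorphic function on
$U'$ that equals $F$ on a nonempty open subset of $U'\cap B$, hence on a component of $U'\cap B$.
This contradicts Theorem~\ref{thm:boundary}.

\emph{The Fourier coefficients.} Let $\{\abs{\operatorname{Im}v}<b\}$ be the widest symmetric strip in
$\Omega$ that contains no pole of $A$. By periodicity $b>0$. Since $x_c$ is not isolated in $J$, we
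have $b\log\lambda\le\pi$. By periodicity and compactness, there is a point $v_*$ with
$\abs{\operatorname{Im}v_*}=b$ that is a pole of $A$ or lies in $\partial\Omega$. In either case $A$
has no holomorphic extension to a wider symmetric strip. The Cauchy-Hadamard formula for the Laurent
series in $e^{2\pi iv}$ gives $\limsup|\widehat A(m)|^{1/\abs m}=e^{-2\pi b}$.

It remains to check that $\theta=b\log\lambda$. For small $t\ne0$ with $\abs{\arg t}<b\log\lambda$,
the point $\varphi(t)$ lies in $B$ and is not a pole of $F$. For all large $n$, the point
$\varphi(\lambda^{v_*-n})$ lies in $J$ or is a pole of $F$. Since
$\varphi(t)-x_c\sim\varphi'(0)t$, the claim follows. The same argument shows that $\theta$ does not
change if points outside $B$ are added to the set in \eqref{eq:rate}.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $h,w\in\CC(x)$ with $w\ne0$. If \eqref{eq:first} has an algebraic solution $F$ in $B$, then it has
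a rational solution. If moreover $w$ is a constant with $\abs w\ne1$, then $F$ itself is rational.
\end{lemma}

\begin{proof}
Let $\mathcal P(x,y)=y^n-nF_0(x)y^{n-1}+\cdots$ be the minimal polynomial of $F$ over $\CC(x)$. The
polynomial $w^n\mathcal P(f(x),(y-h)/w)$ is monic of degree $n$ in $y$ and vanishes at $y=F$. So it
equals $\mathcal P(x,y)$. Comparing the coefficients of $y^{n-1}$ gives $F_0=h+w\,F_0\circ f$.

It follows that $\mathcal N(x):=\mathcal P(x,F_0(x))$ satisfies $\mathcal N=w^n\,\mathcal N\circ f$.
If $w$ is constant, a comparison of degrees shows that $\mathcal N$ is constant. If $\abs w\ne1$, this
constant is $0$. Then $\mathcal P$ has a rational root, so $n=1$.
\end{proof}

\section{Tails of stopped branching processes}
\label{sec:tail}

This section proves Theorem~\ref{thm:tail}. We first construct $\Phi$ and relate it to the amplitude
of $g$. We then treat rational and entire pgfs in turn, and end with the counterexamples.

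In all three cases $f$ and $f_0$ have radius of convergence greater than $1$. We use the following
standard facts \cite[Chapter~I]{AN}. Let $W$ be the limit of $\lambda^{-n}Z_n$ for a single ancestor.
Then $\EE W=1$, and $W$ has no atoms in $(0,\infty)$. The function $\varphi(t)=\EE e^{-tW}$ is the
Poincar\'e function at $x_c=1$ with $\varphi'(0)=-1$, and it is entire if $f$ is. As $t\to+\infty$ it
tends to the extinction probability $x_0<1$, an attracting fixed point that attracts all of $\DD$.
The limit $V=\lim\lambda^{-n}Z_n$ has Laplace transform $f_0\circ\varphi$. So $V$ has finite moments
of all orders and no atoms in $(0,\infty)$, and $\PP(V>0)>0$. We write $z_m=\rho+i\chi m$ and
$0^{z_m}=0$.

\subsection{The periodic factor}

The periodization below is the analogue for tails of the one in \cite{FFS}.

\begin{proposition}\label{prop:Phi}
The asymptotic relation \eqref{eq:tail} holds with the continuous, strictly positive, $1$-periodic
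function $\Phi(u)=(1-a^{-1})\sum_{l\in\Z}a^{u-l}\,\PP(V>\lambda^{u-l})$, and
\begin{equation}\label{eq:Phihat}
  \widehat\Phi(m)=\frac{1-a^{-1}}{z_m\log\lambda}\,\EE V^{z_m}.
\end{equation}
If $\Phi$ is non-constant, the tail of $X$ is not regularly varying.
\end{proposition}

\begin{proof}
Write $y=\lambda^{n+u}$ with $n$ an integer and $u\in[0,1]$. As $a=\lambda^\rho$,
\[
  y^\rho\,\PP(X>y)=(1-a^{-1})\sum_{l\ge-n}a^{u-l}\,
  \PP\bigl(\lambda^{-(n+l)}Z_{n+l}>\lambda^{u-l}\bigr).
\]
Fix $K>\rho$. The martingale $\lambda^{-n}Z_n$ has $K$-th moment at most $\EE V^K$, so the $l$-th term
is at most $Ca^{-l}\min(1,\lambda^{Kl})$. This bound is summable over $\Z$. Each term converges
uniformly in $u$, since $V$ has no positive atoms. This proves \eqref{eq:tail} and the stated
properties of $\Phi$. Unfolding the sum gives
\[
  \widehat\Phi(m)=\frac{1-a^{-1}}{\log\lambda}\int_0^\infty y^{z_m-1}\,\PP(V>y)\,dy,
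\]
which is \eqref{eq:Phihat}. Finally, a regularly varying tail would have index $-\rho$. Comparing it at
$\lambda^{n+u}$ and $\lambda^{n+u'}$ would then give $\Phi(u)=\Phi(u')$ for all $u,u'$.
\end{proof}

Lemma~\ref{lem:exp}, applied to \eqref{eq:g}, gives
\begin{equation}\label{eq:gexp}
  G(t):=g(\varphi(t))=R(t)+t^\rho\bigl(c\log_\lambda t+A(\log_\lambda t)\bigr).
\end{equation}

\begin{lemma}\label{lem:link}
For $m\ne0$ we have $\widehat A(-m)=-\Gamma(1-z_m)\,\widehat\Phi(m)$. If $\rho$ is an integer then
$c\ne0$. Otherwise $c=0$ and $\widehat A(0)\ne0$.
\end{lemma}

\begin{proof}
We have $G(t)=\sum_{n\ge0}a^{-n}H(\lambda^nt)$ with $H(t)=(1-a^{-1})\EE e^{-tV}$. Fix an integer
$K>\rho$ and put
\[
  \eta(t)=t^{K-\rho}\,\partial_t^KH(t),\qquad p_K(z)=z(z-1)\cdots(z-K+1).
\]
Then $\abs{\eta(t)}\le C\min(t^{K-\rho},t^{-\rho})$ and
$t^{K-\rho}\partial_t^KG(t)=\sum_{n\ge0}\eta(\lambda^nt)$. Insert \eqref{eq:gexp} into this identity,
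use $t^K\partial_t^K=p_K(t\partial_t)$, and let $t\to0$ along $t=\lambda^{v-n}$. The contribution of
$R$ tends to $0$, and $c\,p_K(\rho)=0$. We obtain
\[
  p_K\Bigl(\rho+\frac{\partial_v}{\log\lambda}\Bigr)A(v)+\frac{c\,p_K'(\rho)}{\log\lambda}
  =\sum_{n\in\Z}\eta(\lambda^{v+n}).
\]
Multiply by $e^{-2\pi imv}$ and integrate over $[0,1]$. By Fubini's theorem and \eqref{eq:Phihat},
\[
  p_K(z_m)\widehat A(-m)+\mathbf 1_{\{m=0\}}\frac{c\,p_K'(\rho)}{\log\lambda}
  =(-1)^K\Gamma(K-z_m)\,z_m\widehat\Phi(m).
\]
For $m\ne0$ use $(-1)^K\Gamma(K-z)=p_K(z)\Gamma(-z)$. For $m=0$ the right side is nonzero. This gives
the remaining claims, since $p_K(\rho)=0$ when $\rho$ is an integer and $c=0$ when it is not.
\end{proof}

\subsection{Rational generating functions}

\begin{proof}[Proof of Theorem~\ref{thm:tail} in case \textup{(i)}]
Let $B\supset\DD$ be the immediate basin of $x_0$. Every compact subset of $B$ is mapped into $\DD$ by
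some iterate of $f$. So iterating \eqref{eq:g} extends $g$ meromorphically to $B$.

Suppose that $\deg f\ge2$. A rational pgf has an exponentially small tail, so $g$ is not rational, by
Proposition~\ref{prop:Phi}. By Lemma~\ref{lem:alg} it is not algebraic. Theorem~\ref{thm:amp} gives
\eqref{eq:rate} for $A$. Stirling's formula gives $\abs{\Gamma(1-z_m)}^{1/\abs m}\to e^{-\chi\pi/2}$.
Now Lemma~\ref{lem:link} yields \eqref{eq:tailrate}, and $\Phi$ is non-constant.

If $\deg f=1$, then $B=\Ch\setminus\{1\}$, so $G-R$ is single-valued in a punctured neighbourhood of
$0$. If $\Phi$ were constant, then $A$ would be constant, and by Lemma~\ref{lem:link} the function
$t^\rho(c\log_\lambda t+A)$ would not be single-valued.
\end{proof}

\subsection{Entire generating functions}

By Remark~\ref{rem:entire} we cannot rely on a natural boundary here. We use the Riemann surface of
$g$ only to produce a common right factor.

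\begin{lemma}\label{lem:factor}
Let $\alpha$ and $\beta$ be entire, with $\alpha$ non-constant. Suppose that $\alpha(s)\in\DD$ and
$\beta(s)=g(\alpha(s))$ for real $s>0$, and that $\alpha(s)\to x_0$ as $s\to+\infty$. Then there are
entire functions $\Pi$, $\tilde g$ and $\psi$ such that $\alpha=\Pi\circ\psi$,
$\beta=\tilde g\circ\psi$, and $\psi(s)$ has a finite limit as $s\to+\infty$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:surface} to $g$ on $\DD$, with $T=\CC$ and $T_0$ the component of
$\alpha^{-1}(\DD)$ that contains $(0,\infty)$. The resulting map sends $\CC$ into the surface $S'$
obtained from $S$ by deleting the poles of $\Pi$ and $\tilde g$. It tends to $\iota(x_0)\in S'$ along
the positive axis. The surface $S'$ is not compact, since $\Pi$ is holomorphic on it. It is not
hyperbolic, by Liouville's theorem. So its universal cover is $\CC$. Lift the map to this cover and
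pull back $\Pi$ and $\tilde g$.
\end{proof}

The device in the next proof, Picard's theorem applied to translates of a right factor, comes from
the factorization theory of entire functions; see Urabe \cite{Urabe}.

\begin{proof}[Proof of Theorem~\ref{thm:tail} in cases \textup{(ii)} and \textup{(iii)}]
Suppose that $\Phi$ is constant. Then $A$ is a constant, by Lemma~\ref{lem:link}. The function $R$ is
entire, so \eqref{eq:gexp} holds for all $t>0$.

\emph{Irrational or integer $\rho$.} Lemma~\ref{lem:factor} gives entire functions with
\[
  \Pi(\psi(s))=\varphi(e^s),\qquad
  \tilde g(\psi(s))=R(e^s)+e^{\rho s}\Bigl(\frac{cs}{\log\lambda}+A\Bigr).
\]
Put $\psi_k(s)=\psi(s+2\pi ik)$ for $k\in\Z$. By Lemma~\ref{lem:link}, for $k\ne l$,
\begin{equation}\label{eq:apart}
  \Pi\circ\psi_k=\Pi\circ\psi_l,\qquad
  \tilde g(\psi_k(s))-\tilde g(\psi_l(s))=C_{kl}\,e^{\rho s}\quad\text{with }C_{kl}\ne0 .
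\end{equation}
So the values $\psi_k(s)$ are pairwise distinct for each $s$. The entire function
$(\psi_2-\psi_1)/(\psi_1-\psi_0)$ omits $0$ and $-1$, and is therefore a constant $\gamma\ne0$. With
$\delta=\psi_1-\psi_0$ we get $\psi_{k+1}-\psi_k=\gamma^k\delta$ for all $k\in\Z$. If $\gamma\ne1$,
the points $\psi_k(0)$ stay bounded as $k\to+\infty$ or as $k\to-\infty$. This is impossible, because
they are distinct points of one fibre of $\Pi$. Hence $\psi_k=\psi_0+k\delta$.

Suppose that $\delta$ is non-constant. It has no zeros, so it takes every value of modulus $1$. By
Rouch\'e's theorem and compactness of the unit circle, there is a compact set $K$ on which
$\delta+\psi_0/k$ takes every value of modulus $1$, for all large $k$. Thus $\psi_k(K)$ contains the
circle of radius $k$ about $0$. On that circle $\abs\Pi\le\max_{s\in K}\abs{\varphi(e^s)}$. So $\Pi$
is constant, which is false.

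Therefore $\delta$ is constant, and both $\psi_0$ and $\psi_1$ stay bounded as $s\to+\infty$. This
contradicts \eqref{eq:apart}, since $\rho>0$.

\emph{The remaining values of $\rho$ in case \textup{(iii)}.} Let $\rho=l/n$ in lowest terms, with
$n\ge2$, and let $\zeta=e^{2\pi i/n}$. Here $c=0$ and $A\ne0$. Lemma~\ref{lem:factor} gives
\[
  \Pi(\psi(s))=\varphi(s^n),\qquad \tilde g(\psi(s))=R(s^n)+As^l ,
\]
and we may normalize $\psi(0)=0$. Then
\begin{equation}\label{eq:apart2}
  \tilde g(\psi(\zeta s))-\tilde g(\psi(s))=A(\zeta^l-1)s^l .
\end{equation}
For $s\ne0$ the points $\psi(s)$ and $\psi(\zeta s)$ are thus distinct, and they have the same image
under $\Pi$. Letting $s\to0$ shows that $\Pi'(0)=0$.

If $\psi(s)=0$ for some $s\ne0$, then $t=s^n$ satisfies $\varphi(t)=1$ and $\varphi'(t)=0$. Since
$\varphi(t)=f^{(k)}(\varphi(\lambda^{-k}t))$ and $\varphi'(0)\ne0$, the point $1$ is then a critical
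value of $f^{(k)}$ for large $k$. This is excluded. So $\psi(\zeta s)/\psi(s)$ is entire, has no
zeros, and differs from $1$ for $s\ne0$. By Picard's theorem it is constant. Hence the left side of
\eqref{eq:apart2} is bounded as $s\to+\infty$, a contradiction.
\end{proof}

\subsection{Pure power laws}

\begin{proposition}\label{prop:counter}
In each of the following cases $f$ and $f_0$ are pgfs, $\lambda=a^2$, and
$\PP(X>y)\sim Cy^{-1/2}$ for a constant $C>0$.
\begin{enumerate}
\item[(a)] $1<a\le2$, $f_0(x)=x$ and $f(x)=1-\bigl(a\sqrt{1-x}-(a-1)(1-x)\bigr)^2$.
\item[(b)] $a>1$, $f(x)=x/\Lambda(x)$ and $f_0(x)=\dfrac{a-\Lambda(x)}{(a-1)x}$, where
$\Lambda(x)=\sqrt{a^2-(a^2-1)x^2}$.
\end{enumerate}
In case \textup{(b)} both laws have a finite exponential moment.
\end{proposition}

\begin{proof}
In (a) we have $f(x)=1-a^2(1-x)+2a(a-1)(1-x)^{3/2}-(a-1)^2(1-x)^2$. The first three coefficients are
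$0$, $2-a$ and $(a-1)(1-a/4)$, and the others are positive. In (b) the coefficients are nonnegative by
the binomial series, and the radius of convergence exceeds $1$. In both cases $f(1)=f_0(1)=1$ and
$f'(1)=a^2$.

Iteration shows that \eqref{eq:g} has only one bounded solution on $[0,1]$. By substitution, this
solution is $1-\sqrt{1-x}$ in (a). In (b) it is $(1-\sqrt{1-x^2})/x$, because
$\sqrt{1-f^2}/f=a\sqrt{1-x^2}/x$. The tails follow from the binomial series and Stirling's formula.
\end{proof}

\section{The Potts model on hierarchical lattices}
\label{sec:potts}

To prove Theorem~\ref{thm:potts} we locate the critical point, identify the poles of $\cF'$, and show
by counting residues that the equation for $\cF'$ has no rational solution.

The polynomial $N$ is monic of degree $a$ and vanishes to order $\ell$ at $0$. The polynomial $D$ has
degree $a-\kappa$, and $D(0)>0$. So $0$ and $\infty$ are superattracting fixed points of $f$, of local
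degrees $\ell$ and $\kappa$. Call their immediate basins $B_-$ and $B_+$. By Menger's theorem
$\ell\kappa\le a$, so $\ell<a$ and $\kappa<a$. The next lemma is a random-cluster form of the
Moore-Shannon inequality.

\begin{lemma}\label{lem:critical}
The map $f$ has a unique fixed point $x_c\in(0,\infty)$, and $f'(x_c)>1$. Moreover
$(0,x_c)\subset B_-$ and $(x_c,\infty)\subset B_+$.
\end{lemma}

\begin{proof}
Give each $I\subset E(\Gamma)$ probability proportional to $Q^{k(I)}x^{\abs I}$. Then
\[
  \frac{xf'(x)}{f(x)}=\EE\bigl[\abs I\bigm|\mathcal A\bigr]-\EE\bigl[\abs I\bigm|\mathcal A^c\bigr]
  =\frac{\Cov(\abs I,\mathbf 1_{\mathcal A})}{\Var\mathbf 1_{\mathcal A}} .
\]
Since $\ell\ge2$, the function $\abs I-\mathbf 1_{\mathcal A}-\mathbf 1_{\{I\ne\emptyset\}}$ is
nondecreasing in $I$. For $Q\ge1$, nondecreasing functions have nonnegative covariance by the FKG
inequality \cite[Theorem~3.8]{Grimmett}. Hence
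\[
  \Cov(\abs I,\mathbf 1_{\mathcal A})\ge\Var\mathbf 1_{\mathcal A}+\PP(\mathcal A)\,\PP(I=\emptyset).
\]
So $xf'(x)>f(x)$, and $f(x)/x$ increases strictly from $0$ to $\infty$. All the claims follow.
\end{proof}

Summing over the edges inside each copy of $\Gamma$ gives
$\mathcal Z_{n+1}(x)=D(x)^{a^n}\mathcal Z_n(f(x))$, and $\mathcal Z_0(x)=Q(Q+x)$. Since
$\log(1+f^{(n)}(x))=O(\kappa^n)$ for $x>0$, the free energy exists and
\begin{equation}\label{eq:free}
  \cF=\sum_{n\ge0}a^{-n-1}\log D\circ f^{(n)},\qquad \cF=a^{-1}\log D+a^{-1}\,\cF\circ f .
\end{equation}
The series is holomorphic near $0$. Put $L(x)=\log(N(x)/x^a)$, which is holomorphic at $\infty$. For
large $x$, iterating the equation for $\cF(x)-\log x$ gives
$\cF(x)=\log x+\sum_{n\ge0}a^{-n-1}L(f^{(n)}(x))$. So $u=\cF'$ extends holomorphically to
neighbourhoods of $0$ and $\infty$. The equation
\begin{equation}\label{eq:u}
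  u=\frac{D'}{aD}+\frac{f'}{a}\,u\circ f
\end{equation}
then extends it meromorphically to $B_-$ and to $B_+$.

\begin{lemma}\label{lem:residues}
The poles of $u$ in $B_\pm$ are exactly the points of $\Sigma_\Gamma\cap B_\pm$. Equation \eqref{eq:u}
has no rational solution.
\end{lemma}

\begin{proof}
\emph{An identity for residues.} For a meromorphic solution of \eqref{eq:u}, the form $\omega=u\,dx$
satisfies $a\omega=dD/D+f^*\omega$. Put $\tau(x)=\Res_x\omega+\mathbf 1_{\{x=\infty\}}$. Let
$\mu(x)=\min(\ord_xN,\ord_xD)$ for $x\in\CC$, and $\mu(\infty)=0$. Taking residues gives
\begin{equation}\label{eq:res}
  a\,\tau(x)=\mu(x)+\deg_x(f)\,\tau(f(x)).
\end{equation}
Indeed, at a finite point $x$ we have $\ord_xD=\mu(x)+\deg_x(f)\mathbf 1_{\{f(x)=\infty\}}$. At
$\infty$ we use $\deg D=a-\kappa$ and $\deg_\infty(f)=\kappa$.

\emph{The poles of $u$.} For $u=\cF'$ the function $\tau$ vanishes near $0$ and near $\infty$.
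Iterating \eqref{eq:res} gives, on $B_\pm$,
\begin{equation}\label{eq:tau}
  \tau(x)=\sum_{n\ge0}a^{-n-1}\deg_x\bigl(f^{(n)}\bigr)\,\mu\bigl(f^{(n)}(x)\bigr).
\end{equation}
All poles of $\omega$ are simple, since this property is preserved by pullback. The first claim
follows.

\emph{No rational solution.} Suppose that \eqref{eq:u} has a rational solution, and form $\tau$ from
it. The values of $\tau$ sum to $1$, so its support $T$ is finite and nonempty. As $\ell<a$ and
$\kappa<a$, \eqref{eq:res} shows that $0,\infty\notin T$. If $\mu\equiv0$, then \eqref{eq:res} gives
$f^{-1}(T)=T$. If $\mu\not\equiv0$, then $d=\deg f<a$. The remainder after $n$ iterations of
\eqref{eq:res} is then $O((d/a)^n)$, so \eqref{eq:tau} holds on all of $\Ch$. In both cases
$f^{-1}(T)\subset T$, and $T$ contains the common zeros of $N$ and $D$.

It follows that $f$ permutes $T$ and has local degree $d$ at each point of $T$. Now $f$ has $2d-2$
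critical points, counted with multiplicity, and $0\notin T$ is one of them. So $T$ is a single point
$e\ne0,\infty$, and $f^{-1}(e)=\{e\}$. The monic polynomial $N-eD$ then vanishes only at $e$, whence
\[
  N(x)-eD(x)=(x-e)^a .
\]
Let $\nu$ be the number of vertices of $\Gamma$. No set with at most one edge connects the terminals,
so the left side equals $-eQ^{\nu-2}(1+ax/Q)+O(x^2)$. The right side equals $(-e)^a(1-ax/e)+O(x^2)$.
Hence $e=-Q$ and $Q^{\nu-1}=Q^a$. Since $Q>1$, we get $a=\nu-1$, so $\Gamma$ is a tree. This
contradicts $\kappa\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potts}]
Lemma~\ref{lem:critical} gives the first assertion. By Lemmas~\ref{lem:residues} and~\ref{lem:alg},
$u$ is not algebraic in either basin. So Theorem~\ref{thm:boundary} gives the natural boundaries.

Lemma~\ref{lem:exp}, applied to \eqref{eq:free} with the Poincar\'e functions $\varphi(\pm t)$, gives
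\eqref{eq:potts}. Differentiate it and divide by $\pm\varphi'(\pm t)$. The result is an expansion
\eqref{eq:expansion} for $u$, with exponent $\rho-1$ and $E(t)=1/\varphi'(\pm t)$. This $E$ is the
product in the proof of Lemma~\ref{lem:exp} for $w=f'/a$. By Lemma~\ref{lem:exp}(b), the amplitude of
$u$ is therefore $\pm(\rho A_\pm+A_\pm'/\log\lambda)$ up to a constant. For $m\ne0$ its Fourier
coefficients are $\pm(\rho-i\chi m)\widehat A_\pm(m)$.

The function $u$ has no poles on $(0,x_c)$ or on $(x_c,\infty)$, so Theorem~\ref{thm:amp} applies in
both basins. By Lemma~\ref{lem:residues} and the last sentence of the proof of Theorem~\ref{thm:amp},
the angles are $\theta_\pm$. The factor $\rho-i\chi m$ does not affect the exponential rate.
\end{proof}

\paragraph{Scope of the results.} The proofs use classical function theory, the basic theory of
rational iteration and of Brownian motion, and the regularity of Julia sets \cite{MR}. The
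applications also use standard properties of $W$ and the FKG inequality. Only
Corollary~\ref{cor:FFS} relies on \cite{FFS}. The rate formulas concern the upper limit as
$\abs m\to\infty$, and they do not show that a specified Fourier coefficient is nonzero. For entire
pgfs, Theorem~\ref{thm:tail} leaves one case open: $f$ and $f_0$ are not both polynomials, $\rho$ is a
non-integer rational, and $1$ is a critical value of an iterate of $f$. We do not treat parabolic
basins or maps of several variables, such as those of multi-type processes.

\end{document}
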